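\documentclass[a4paper,10pt,reqno]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\tf}{\tilde f}
\newcommand{\tg}{\tilde g}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On strict contactomorphisms and automorphisms of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed manifold with a locally conformal symplectic structure of the first kind is almost complex and fibres over the circle. We show that the converse fails in every even dimension at least four, so that these structures, unlike exact ones, satisfy no existence $h$-principle. The obstruction is that all the fixed point classes of a strict contactomorphism are inessential. We prove that this obstruction is complete for fully irreducible automorphisms of a free group: such an automorphism is induced by a strict contactomorphism of a connected sum of copies of $S^1\times S^{2k}$ if and only if it is induced by an orientation preserving pseudo-Anosov homeomorphism of an oriented surface. In dimension four this determines exactly which of the corresponding mapping tori carry a structure of the first kind. The proof rests on a characterization of surface automorphisms by fixed point indices.
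\end{abstract}

{\small\noindent\textsf{\textbf{MSC classification [2020]}}: 53D10, 53D35, 55M20, 20E36, 20F65

\noindent\textsf{\textbf{Key words}}: Strict contactomorphisms, locally conformal symplectic structures, mapping torus, fixed point classes, free groups, train track maps.}

\tableofcontents

\section{Introduction}

A \emph{strict contactomorphism} is a diffeomorphism which preserves a contact form, and not merely its kernel. The mapping torus of such a map carries a \emph{locally conformal symplectic (lcs)} structure, that is, a non-degenerate $2$-form $\Omega$ and a closed $1$-form $\theta$ with $d\Omega=\theta\wedge\Omega$. This structure is \emph{of the first kind} in the sense of Vaisman \cite{Va}: some vector field $U$ satisfies $\mathcal L_U\Omega=0$ and $\theta(U)=1$. The class contains the lcs structures underlying Vaisman metrics, and it is also known as the class of contact pairs of type $(h,0)$, see \cite{BaHa}. Conversely, by the work of Banyaga \cite{Ban} and of Bazzoni and Marrero \cite{BM}, every closed manifold with an lcs structure of the first kind is the mapping torus of a strict contactomorphism.

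For the neighbouring geometries the existence problem has been solved by flexible methods. Borman, Eliashberg and Murphy proved in \cite{BEM} that every closed almost contact manifold is contact. Eliashberg and Murphy proved in \cite{EM} that every closed almost complex manifold with $b_1>0$ has an lcs structure which is \emph{exact}, meaning that $\Omega=d\eta-\theta\wedge\eta$; see also \cite{BeMe}. Structures of the first kind are exact, but these theorems do not produce them. Sufficient conditions for their existence in dimension four are given in \cite{BM}. The expected analogue of the two theorems above would be a positive answer to the following question:
\begin{quote}
\emph{Does every closed almost complex manifold which fibres over the circle admit an lcs structure of the first kind?}
\end{quote}

We answer it negatively in all dimensions $2n\geq4$. The starting point is elementary. After composition with a generic time of the Reeb flow, a strict contactomorphism has no periodic points, hence all its Lefschetz and Nielsen numbers vanish. Lefschetz numbers already give examples which are homologically indistinguishable from Hopf manifolds (see Section \ref{sec:hopf}):

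\medskip
\noindent{\bf Theorem A}
\textit{For every $n\geq3$ there is a closed parallelizable manifold, with fundamental group $\bZ$ and the integral homology of $S^1\times S^{2n-1}$, which fibres over the circle and none of whose finite covers admits an lcs structure of the first kind.}
\medskip

The main goal of the paper is to show that Nielsen theory gives the exact answer for a large family of mapping classes. For $r\geq2$ and $k\geq1$ set
\[
Y_{r,k}=\#_r\,(S^1\times S^{2k}).
\]
This is a contact manifold whose fundamental group is the free group $F_r$, and every element of $\Out(F_r)$ is induced by an orientation preserving diffeomorphism. Recall that $\Phi\in\Out(F_r)$ is \emph{fully irreducible} if no positive power fixes the conjugacy class of a proper non-trivial free factor, and \emph{atoroidal} if no positive power fixes a non-trivial conjugacy class. We call $\Phi$ \emph{orientably geometric} if it is induced by an orientation preserving pseudo-Anosov homeomorphism of a compact oriented surface with one boundary component. Then we have (see Section \ref{sec:proofs}):

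\medskip
\noindent{\bf Theorem B}
\textit{A fully irreducible $\Phi\in\Out(F_r)$ is induced by a strict contactomorphism of some contact form on $Y_{r,k}$ if and only if it is orientably geometric. If this is the case and $k=1$, then every orientation preserving diffeomorphism inducing $\Phi$ is isotopic to a strict contactomorphism.}
\medskip

No restriction is placed on the contact structure, which may be tight or overtwisted. Passing to mapping tori, and taking into account that they may fibre in many ways, we obtain:

\medskip
\noindent{\bf Theorem C}
\textit{Let $M$ be a closed oriented manifold which fibres over the circle with fibre $Y_{r,k}$, and suppose that the monodromy induces a fully irreducible $\Phi\in\Out(F_r)$.
\begin{enumerate}
\item If $M$ admits an lcs structure of the first kind, then $\Phi$ is orientably geometric. If $\dim M=4$, the converse holds.
\item If $\Phi$ is atoroidal, then no finite cover of $M$ admits an lcs structure of the first kind.
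\end{enumerate}
For every $\Phi$ and $k$ at least one such $M$ is almost complex, and hence has an exact lcs structure. In dimension four all of them are almost complex.}
\medskip

The obstruction here is not homological: in Example \ref{ex:torelli} the monodromy acts trivially on homology.

The link between contact forms and surfaces is a statement about free groups. Every $\psi\in\Aut(F_r)$ determines a fixed point class of a self-map of a graph, whose index we denote by $i(\psi)$. We call $\Phi$ \emph{balanced} if $i(\psi)=i(\psi^{-1})$ for all representatives $\psi$ of positive powers of $\Phi$. Strict contactomorphisms of $Y_{r,k}$ induce balanced automorphisms, and we prove (see Sections \ref{sec:balanced} and \ref{sec:proofs}):

\medskip
\noindent{\bf Theorem D}
\textit{A fully irreducible outer automorphism of $F_r$ is balanced if and only if it is orientably geometric.}
\medskip

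The proof uses the train track maps of Bestvina and Handel \cite{BH}, a theorem of Handel--Mosher \cite{HM} and Guirardel \cite{Gu}, and a shadowing argument in the spirit of Handel \cite{Ha}. We do not treat reducible automorphisms, and we do not characterize all the manifolds with a structure of the first kind.

The material is arranged as follows:
\begin{itemize}
\item Section \ref{sec:prel} collects the results we use on lcs structures, fixed point classes and free groups;
\item Section \ref{sec:periodic} contains the obstruction and the examples of Theorem A;
\item Section \ref{sec:Y} computes the obstruction on $Y_{r,k}$ and constructs strict contactomorphisms;
\item Section \ref{sec:balanced} shows that certain automorphisms are not balanced;
\item Section \ref{sec:proofs} deduces Theorems B, C and D.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

Manifolds and contact forms are of class $C^\infty$, closed manifolds are connected, and free groups have finite rank at least two.

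\subsection{Lcs structures of the first kind}

By \cite[Proposition 2.2]{Va}, an lcs structure of the first kind on $M^{2n}$ is given by $\Omega=d\eta-\theta\wedge\eta$, where the $1$-forms $\theta$ and $\eta$ satisfy
\begin{equation}\label{eq:first}
d\theta=0,\qquad (d\eta)^n=0,\qquad \theta\wedge\eta\wedge(d\eta)^{n-1}\ \text{ is a volume form}.
\end{equation}

\begin{proposition}[\cite{Ban,BM}]\label{prop:torus}
A closed manifold admits an lcs structure of the first kind if and only if it is diffeomorphic to the mapping torus of a strict contactomorphism of a closed contact manifold.
\end{proposition}

\begin{proof}
On such a mapping torus, $dt$ and the contact form descend to forms satisfying \eqref{eq:first}. Conversely, \eqref{eq:first} persists if $\theta$ is replaced by a nearby closed form. As in \cite{Ti}, we choose one with rational periods, so that its kernel has compact leaves. By \cite[Theorem 4.7]{BM}, a closed lcs manifold of the first kind with a compact leaf is the mapping torus of a strict contactomorphism of that leaf.
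\end{proof}

We will also use a standard fact of obstruction theory. Two oriented vector bundles of rank $2n$ over a closed oriented $2n$-manifold are isomorphic if they are stably isomorphic and have the same Euler class.

\subsection{Fixed point classes}

A reference for this section is \cite{Ji}. Let $X$ be a compact connected polyhedron, let $f\colon X\to X$ be a map and let $\tf$ be a lift to the universal cover. The fixed point set of $\tf$ projects to an open and closed subset of the fixed point set of $f$, the \emph{fixed point class} of $\tf$. We write $\ind(\tf)$ for its fixed point index, which is zero if the class is empty. This integer does not change if $f$ is deformed by a homotopy, with $\tf$ following the lifted homotopy, or if $X$ is replaced by a homotopy equivalent polyhedron. The Lefschetz number $L(f)$ is the sum of the indices of all the classes.

The lift $\tf$ \emph{corresponds} to the endomorphism $\psi$ of $\pi_1(X)$ defined by $\tf(wx)=\psi(w)\tf(x)$. Suppose that $X$ is aspherical with free fundamental group $F$ and that $\psi\in\Aut(F)$. Then $\ind(\tf)$ depends only on $\psi$, and we denote it by $i(\psi)$.

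\begin{definition}
An element $\Phi\in\Out(F)$ is \emph{balanced} if $i(\psi)=i(\psi^{-1})$ for every $m\geq1$ and every $\psi\in\Aut(F)$ representing $\Phi^m$.
\end{definition}

If $\Phi$ is balanced, so is $\Phi^m$ for every $m\neq0$.

\subsection{Fully irreducible automorphisms}\label{sec:facts}

By a \emph{train track map} we mean a homotopy equivalence $f$ of a finite connected metric graph with the following properties:
\begin{itemize}
\item vertices are sent to vertices, and every iterate of $f$ is locally injective on each edge;
\item every edge is stretched uniformly by the same factor $\lambda>1$;
\item for any edges $e$ and $e'$, the image of $e$ under some iterate crosses $e'$.
\end{itemize}
Thus a lift of $f^m$ to the universal covering tree maps each edge onto a geodesic, multiplying distances by $\lambda^m$. Every interval is covered by one of its own iterates, so periodic points are dense. The map $f$ \emph{has no periodic Nielsen paths} if no lift of a positive iterate has two distinct fixed points.

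Let $\Phi\in\Out(F)$ be fully irreducible. We need the following known results.
\begin{enumerate}
\item[(F1)] $\Phi$ is represented by a train track map \cite[Theorem 1.7]{BH}.
\item[(F2)] Either $\Phi$ is atoroidal, or it is induced by a pseudo-Anosov homeomorphism of a compact, possibly non-orientable, surface with one boundary component \cite[Theorem 4.1]{BH}.
\item[(F3)] If $\Phi$ is atoroidal, then for some $m\neq0$, positive or negative, $\Phi^m$ is represented by a train track map with no periodic Nielsen paths. Indeed, the attracting and repelling trees of $\Phi$ are not both geometric $\bR$-trees \cite{HM,Gu}. If the attracting tree is not geometric, a positive power has such a representative; see \cite{BF} and \cite[Section 2]{HM}.
\item[(F4)] If $\Phi$ is atoroidal and $\psi$ represents it, then there are $m\geq1$ and $\kappa>1$ such that
\[
\max\{|\psi^m(w)|,|\psi^{-m}(w)|\}\geq\kappa|w|\quad\text{for all }w\in F,
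\]
where $|\cdot|$ is the word length \cite{BFH,Br}.
\item[(F5)] If $\Phi$ is atoroidal and $F'\rtimes_{\Phi'}\bZ$ is commensurable with $F\rtimes_\Phi\bZ$, where $F'$ is free, then $\Phi'$ is atoroidal and fully irreducible. Indeed, Mutanguha \cite{Mu} proved that being irreducible and atoroidal is a commensurability invariant of the mapping torus, and this applies to every power of $\Phi'$.
\end{enumerate}

\section{Periodic points of strict contactomorphisms}\label{sec:periodic}

\subsection{The obstruction}

The next result is a version of the familiar fact that action spectra have measure zero; compare \cite{HZ} and the translated points of \cite{Sa}.

\begin{proposition}\label{prop:sard}
Let $\phi$ be a strict contactomorphism of a closed contact manifold $(Y,\alpha)$ with Reeb flow $R_t$. For almost every $t\in\bR$, the map $\phi\circ R_t$ has no periodic points.
\end{proposition}

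\begin{proof}
Since $\phi$ commutes with the Reeb flow, $(\phi\circ R_t)^m=\phi^m\circ R_{mt}$. Hence it is enough to show, for every strict contactomorphism $\phi$, that the set of $t$ for which $\phi\circ R_t$ has a fixed point has measure zero.

The map $\Psi(p,t)=\phi(R_t(p))$ satisfies $\Psi^*\alpha=\alpha+dt$. Let $O$ be a chart in which $\alpha=dz-y\cdot dx$. On the open set where $p$ and $\Psi(p,t)$ both lie in $O$, write $p=(x,y,z)$ and $\Psi(p,t)=(x',y',z')$. Then
\[
dt=dz'-y'\cdot dx'-dz+y\cdot dx,
\]
so that the smooth function $S=t-z'+z+y\cdot(x'-x)$ has differential
\[
dS=(y-y')\cdot dx'+(x'-x)\cdot dy.
\]
If $\Psi(p,t)=p$, then $(p,t)$ is a critical point of $S$ and $S(p,t)=t$. We cover $Y$ by finitely many such charts and apply Sard's theorem.
\end{proof}

The Reeb flow gives an isotopy from $\phi$ to $\phi\circ R_t$. By homotopy invariance of the index we get:

\begin{corollary}\label{cor:nielsen}
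Let $\phi$ be a strict contactomorphism of a closed contact manifold and let $m\geq1$. Then every lift of $\phi^m$ has index zero. In particular, $L(\phi^m)=0$.
\end{corollary}

\subsection{Examples with infinite cyclic fundamental group}\label{sec:hopf}

\begin{proof}[Proof of Theorem A]
Let $A\in\mathrm{SL}(3,\bZ)$ be the companion matrix of $t^3-t-1$. It has a real eigenvalue $\rho>1$ and two eigenvalues of modulus $\rho^{-1/2}$, and $A-I$ is invertible over $\bZ$.

Let $V$ be the boundary connected sum of three copies of $S^2\times D^{2n-2}$. Handle slides realize the elementary matrices, so some orientation preserving diffeomorphism $f$ of $V$ acts as $A$ on $H_2(V)$. Let $N$ be its mapping torus and put $M=\partial N$. Then $M$ fibres over the circle with simply connected fibre $Y=\#_3(S^2\times S^{2n-3})$. The monodromy acts as $A$ on $H_2(Y)$ and, by duality, as the inverse transpose of $A$ on $H_{2n-3}(Y)$.

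By the Wang sequence, $M$ has the homology of $S^1\times S^{2n-1}$ and $N$ has that of $S^1$. Since $N$ is orientable, it follows that $TN$ is stably trivial. So $TM$ is stably trivial, and it is trivial because $\chi(M)=0$. Moreover,
\[
L(f^m|_Y)=-L(f^{-m}|_Y)=\tr A^m-\tr A^{-m}=\rho^m+O(\rho^{m/2})\qquad(m\to+\infty).
\]

Suppose that the $j$-fold cover of $M$ admits an lcs structure of the first kind. By Proposition \ref{prop:torus} it is the mapping torus of a strict contactomorphism $\phi$ of a closed manifold $Y'$. Then $Y'\times\bR$ is the universal cover of $M$, and $\phi$ acts on its homology as a generator of $j\bZ\subset\pi_1(M)$. Hence $L(\phi^m)=\pm L(f^{jm}|_Y)\neq0$ for large $m$, contradicting Corollary \ref{cor:nielsen}.
\end{proof}

\section{Contact manifolds with free fundamental group}\label{sec:Y}

\subsection{The indices of a diffeomorphism}

The manifold $Y_{r,k}$ is the boundary of an orientable $1$-handlebody of dimension $2k+2$, so $\pi_j(Y_{r,k})=0$ for $1<j<2k$. We use only this property, since we will later meet other fibres of the same mapping torus.

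\begin{proposition}\label{prop:index}
Let $Y$ be a closed oriented manifold of odd dimension $d\geq3$ such that $F=\pi_1(Y)$ is free and $\pi_j(Y)=0$ for $1<j<d-1$. Let $\phi$ be an orientation preserving diffeomorphism of $Y$, and let $\tilde\phi$ be a lift corresponding to $\psi\in\Aut(F)$. Then
\[
\ind(\tilde\phi)=i(\psi)-i(\psi^{-1}).
\]
\end{proposition}

\begin{proof}
We first write $Y=V\cup V'$, where $V$ is a regular neighbourhood of a graph and $V'$ is the closure of its complement, in such a way that:
\begin{itemize}
\item $V$ and $V'$ are aspherical and their inclusions induce isomorphisms on $\pi_1$;
\item after an isotopy of $\phi$, we have $\phi(V)\subset\operatorname{int}V$.
\end{itemize}

If $d=3$, then $Y$ is a connected sum of copies of $S^1\times S^2$, by Kneser's theorem and the Poincar\'e conjecture. We take the standard Heegaard splitting. By general position the image of the core of $V$ misses the core of $V'$, so it can be pushed into $\operatorname{int}V$.

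If $d\geq5$, choose any embedded graph whose inclusion is an isomorphism on $\pi_1$. By general position $\pi_1(V')\cong F$. Let tildes denote preimages in the universal cover of $Y$. By excision and duality, the map $H_j(\tilde Y)\to H_j(\tilde Y,\tilde V')$ is the restriction
\[
H^{d-j}(Y;\bZ F)\to H^{d-j}(V;\bZ F).
\]
For $j=d-1$ both groups are $H^1(F;\bZ F)$ and the map is an isomorphism. For all other $j>0$ both groups vanish. Thus $\tilde V'$ is acyclic, hence contractible. The image of the core of $V$ under $\phi$ is homotopic into $\operatorname{int}V$, and therefore isotopic into $\operatorname{int}V$ by general position.

In both cases, shrinking $V$ towards its core completes the isotopy. Now $\phi^{-1}(V')\subset\operatorname{int}V'$ and there are no fixed points on $\partial V$. After a small perturbation all the fixed points are non-degenerate.

The part of the class of $\tilde\phi$ which lies in $V$ has index $i(\psi)$. The part which lies in $V'$ is the class of the lift $\tilde\phi^{-1}$ of $\phi^{-1}|_{V'}$, so its index with respect to $\phi^{-1}$ is $i(\psi^{-1})$. The derivative $B$ of $\phi$ at a fixed point has $\det B>0$, and
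\[
\det(I-B)=(-1)^d\det B\,\det(I-B^{-1}).
\]
As $d$ is odd, the second part has index $-i(\psi^{-1})$ with respect to $\phi$.
\end{proof}

A strict contactomorphism preserves a volume form. So Corollary \ref{cor:nielsen} and Proposition \ref{prop:index} give:

\begin{corollary}\label{cor:balanced}
If $Y$ is as in Proposition \ref{prop:index}, every strict contactomorphism of a contact form on $Y$ induces a balanced outer automorphism of $\pi_1(Y)$.
\end{corollary}

\subsection{Strict contactomorphisms from surfaces}

Let $\Sigma$ be a compact oriented surface with one boundary component and with $\pi_1(\Sigma)\cong F_r$. After rounding corners, $\Sigma\times D^{2k}$ is a $1$-handlebody. Its boundary $Y$ is therefore diffeomorphic to $Y_{r,k}$, and the projection $Y\to\Sigma$ is an isomorphism on $\pi_1$. We regard $D^{2k}$ as the unit ball of $\bC^k$. The next construction is a variant of the one used for open books, and the flux correction in its proof is due to Giroux; see \cite[Section 7.3]{Ge}.

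\begin{proposition}\label{prop:construction}
Let $h$ be a diffeomorphism of $\Sigma$ which is the identity near $\partial\Sigma$, and let $\sigma\colon\Sigma\to\bR/2\pi\bZ$ be smooth and constant near $\partial\Sigma$. Then the diffeomorphism
\[
\phi_{h,\sigma}(x,z)=(h(x),e^{-i\sigma(x)}z)
\]
of $Y$ is isotopic to a strict contactomorphism.
\end{proposition}

\begin{proof}
Choose a $1$-form $\beta$ such that $d\beta$ is an area form and the Liouville field $Z$ of $\beta$ points outwards along $\partial\Sigma$. By Moser's argument we may assume that $h$ preserves $d\beta$. Then $\nu=h^*\beta-\beta$ and $\mu=d\sigma-\nu$ are closed and vanish near $\partial\Sigma$. Let $\tau$ be the time one map of the vector field $X$ with $\imath_Xd\beta=\mu$. By Cartan's formula,
\[
(h\circ\tau)^*\beta-\beta=\nu+\mu+dK=d(\sigma+K)
\]
for a real function $K$ which vanishes near $\partial\Sigma$. Replacing $(h,\sigma)$ by $(h\circ\tau,\sigma+K)$ does not change the isotopy class of $\phi_{h,\sigma}$. So we may assume that $h^*\beta=\beta+d\sigma$.

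Take a collar on which $h$ is the identity and $\sigma$ is constant. Choose a smooth function $b\colon\Sigma\to[0,1]$, supported in this collar, with $b^{-1}(1)=\partial\Sigma$ and with $Zb>0$ wherever $b>0$. We realize $Y$ as
\[
Y=\{(x,z)\in\Sigma\times\bC^k\mid b(x)+|z|^2=1\}.
\]
Put $\beta_0=\sum_j(u_j\,dv_j-v_j\,du_j)$, where $z_j=u_j+iv_j$. The derivative of $b+|z|^2$ along the Liouville field of $\beta+\beta_0$ is $Zb+|z|^2$, which is positive on $Y$. Hence $\alpha=(\beta+\beta_0)|_Y$ is a contact form. Finally, $\phi_{h,\sigma}$ preserves $Y$ and
\[
\phi_{h,\sigma}^*\alpha=\alpha+d\sigma-|z|^2d\sigma=\alpha+b\,d\sigma=\alpha.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:dim3}
If $k=1$, every orientation preserving diffeomorphism of $Y$ which induces the same outer automorphism as $h$ is isotopic to a strict contactomorphism.
\end{corollary}

\begin{proof}
Cut $\Sigma$ into a disc along disjoint proper arcs $a_1,\dots,a_r$. The preimage of $a_j$ in $Y$ is a sphere $S_j$. By Laudenbach's theorem \cite{La}, the twists about $S_1,\dots,S_r$ generate the group of orientation preserving mapping classes of $Y$ which act trivially on $\pi_1(Y)$ up to conjugacy.

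The formula for $\phi_{\mathrm{id},\sigma}$ makes sense for any $\sigma\colon\Sigma\to\bR/2\pi\bZ$, and its isotopy class depends only on the homotopy class of $\sigma$. If $\sigma$ turns once across a strip around $a_j$ and vanishes elsewhere, then $\phi_{\mathrm{id},\sigma}$ is the twist about $S_j$. Since $\partial\Sigma$ is null-homologous, every $\sigma$ is homotopic to a map which is constant near $\partial\Sigma$. Hence the maps $\phi_{h,\sigma}=\phi_{h,0}\circ\phi_{\mathrm{id},\sigma}$ of Proposition \ref{prop:construction} represent all the mapping classes in question.
\end{proof}

\section{Automorphisms which are not balanced}\label{sec:balanced}

\subsection{Surface automorphisms with non-orientable mapping torus}

\begin{proposition}\label{prop:nonor}
Let $h$ be a pseudo-Anosov homeomorphism of a compact connected surface $\Sigma$ with non-empty boundary. If $\Sigma$ is non-orientable, or if $h$ reverses its orientation, then the induced outer automorphism of $\pi_1(\Sigma)$ is not balanced.
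\end{proposition}

\begin{proof}
If $\Sigma$ is orientable, put $u=h$. Otherwise let $u$ be the orientation reversing lift of $h$ to the orientation double cover. In both cases $u$ is an orientation reversing pseudo-Anosov homeomorphism of a connected oriented surface.

Let $Q$ be a small foliated rectangle away from the singularities and the boundary. The unstable foliation is minimal \cite{FLP}, so for all large $m$ the long thin rectangle $u^m(Q)$ crosses $Q$ from side to side. Then $u^m$ has a fixed point in $Q$. Taking $m$ odd, we obtain a regular interior fixed point $x$ of $h^m$ at which the local orientation is reversed.

Near $x$ the map $h^m$ is linear, with eigenvalues $\epsilon\lambda^m$ and $-\epsilon\lambda^{-m}$, where $\lambda>1$ and $\epsilon=\pm1$. So $x$ has index $-\epsilon$ for $h^m$ and index $\epsilon$ for $h^{-m}$. A regular interior fixed point of a pseudo-Anosov homeomorphism is a fixed point class by itself \cite{JG}. If $\psi$ corresponds to a lift of $h^m$ which fixes a point over $x$, we conclude that $i(\psi)=-\epsilon\neq\epsilon=i(\psi^{-1})$.
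\end{proof}

\subsection{Atoroidal automorphisms}

\begin{theorem}\label{thm:atoroidal}
An atoroidal fully irreducible element of $\Out(F)$ is not balanced.
\end{theorem}

We first fix some notation. Suppose that $\Phi$ is atoroidal, fully irreducible and balanced. By (F3), after replacing $\Phi$ by a non-zero power, it is represented by a train track map $f\colon\Gamma\to\Gamma$ with no periodic Nielsen paths. By (F1), $\Phi^{-1}$ is represented by a train track map $g\colon\Gamma'\to\Gamma'$.

Let $T$ and $T'$ be the universal covers of $\Gamma$ and $\Gamma'$. Fix a representative $\psi_0$ of $\Phi$, and lifts $\tf$ and $\tg$ corresponding to $\psi_0$ and $\psi_0^{-1}$. Choose an $F$-equivariant Lipschitz map $\pi\colon T'\to T$. It is a quasi-isometry. The map $\tf\circ\pi\circ\tg$ is also equivariant, so it lies at a finite distance $C$ from $\pi$.

All sequences below are indexed by $n\in\bZ$. We use the following terms:
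\begin{itemize}
\item an \emph{$f$-orbit} is a sequence in $T$ with $\tf(x_n)=x_{n+1}$;
\item a \emph{$g$-orbit} is a sequence in $T'$ with $\tg(y_{n+1})=y_n$, so that $g$ moves backwards in time;
\item a \emph{pseudo-orbit} is a sequence in $T$ with $d(\tf(x_n),x_{n+1})\leq C$;
\item an $f$-orbit $(x_n)$ \emph{shadows} a $g$-orbit $(y_n)$ if $\sup_nd(x_n,\pi(y_n))<\infty$.
\end{itemize}
If $(y_n)$ is a $g$-orbit, then $(\pi(y_n))$ is a pseudo-orbit.

\begin{lemma}\label{lem:flare}
There is a constant $D$ such that any two pseudo-orbits with $\sup_nd(x_n,x'_n)<\infty$ satisfy $d(x_n,x_n')\leq D$ for all $n$.
\end{lemma}

\begin{proof}
In this proof, constants do not depend on the pseudo-orbits. Fix $o\in T$ and choose $u_n,u_n'\in F$ such that $u_no$ and $u_n'o$ lie within $\operatorname{diam}\Gamma$ of $x_n$ and $x_n'$. Then $u_{n+1}=\psi_0(u_n)c_n$ and $u'_{n+1}=\psi_0(u'_n)c'_n$, where $|c_n|$ and $|c_n'|$ are bounded by a constant. So $w_n=u_n^{-1}u_n'$ satisfies
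\[
w_{n+1}=c_n^{-1}\psi_0(w_n)c_n'.
\]
With $m$ and $\kappa$ as in (F4), it follows that $|\psi_0^{\pm m}(w_n)|\leq|w_{n\pm m}|+C_1$ for a constant $C_1$. The number $s=\sup_n|w_n|$ is finite, and (F4) gives $\kappa s\leq s+C_1$. Hence $s\leq C_1/(\kappa-1)$.
\end{proof}

\begin{lemma}\label{lem:unique}
Two $f$-orbits with $\sup_nd(x_n,x_n')<\infty$ are equal.
\end{lemma}

\begin{proof}
Otherwise $x_n\neq x_n'$ for all $n$ below some $n_0$. Let $e_n$ and $e_n'$ be the smallest closed cells, vertices or edges, containing $x_n$ and $x_n'$. The pairs $(e_n,e_n')$ lie in finitely many $F$-orbits. So there are $n<n+N<n_0$ and $v\in F$ with $e_{n+N}=ve_n$ and $e'_{n+N}=ve'_n$.

Consider the lift $\gamma=v^{-1}\tf^N$ of $f^N$. The set $\gamma(e_n)$ is a subcomplex containing $v^{-1}x_{n+N}$, hence it contains $e_n$. Since $\gamma$ is injective on $e_n$, it has a fixed point in $e_n$. Likewise it has a fixed point in $e_n'$. There are no periodic Nielsen paths, so these are one and the same point $z$.

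Thus either $x_n$ and $x_n'$ lie on a single edge, or $e_n$ and $e_n'$ are distinct edges meeting at the vertex $z$. In the second case $\gamma(e_n)$ is a geodesic which starts at $z$ and contains $e_n$, so $\gamma$ fixes the direction of $e_n$ at $z$. The same holds for $e_n'$, and therefore all the iterates of $\gamma$ are injective on $e_n\cup e_n'$. In both cases, with $\lambda$ the stretch factor of $f$,
\[
d(x_{n+jN},x'_{n+jN})=d(\gamma^j(x_n),\gamma^j(x_n'))=\lambda^{jN}d(x_n,x_n')\longrightarrow\infty,
\]
which is a contradiction.
\end{proof}

Given $N\geq1$ and $v\in F$, call a sequence in $T$ or $T'$ \emph{$(N,v)$-periodic} if
\begin{equation}\label{eq:periodic}
z_{n+N}=\psi_0^n(v)z_n\quad\text{for all }n.
\end{equation}
The map $\pi$ preserves this property, and two $(N,v)$-periodic sequences in $T$ stay at bounded distance. We note two further facts.
\begin{itemize}
\item The lifts $v^{-1}\tf^N$ and $\tg^Nv$ correspond to mutually inverse automorphisms, namely $w\mapsto v^{-1}\psi_0^N(w)v$ and $w\mapsto\psi_0^{-N}(vwv^{-1})$. Every lift of $g^N$ has the form $\tg^Nv$.
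\item A fixed point of $v^{-1}\tf^N$ is the term $x_0$ of an $(N,v)$-periodic $f$-orbit. To see this, put $x_n=\tf^n(x_0)$ for $n\geq0$ and extend by \eqref{eq:periodic}. Similarly, a fixed point $y_0$ of $\tg^Nv$ lies on an $(N,v)$-periodic $g$-orbit: put $y_n=\tg^{N-n}(vy_0)$ for $n\leq N$ and extend by \eqref{eq:periodic}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:atoroidal}]
The argument has three steps.

\medskip
\noindent\textbf{First step} \emph{Every point $y\in T'$ which projects to a periodic point of $g$ and is not a vertex lies on a shadowed $g$-orbit.}

Let $\gamma$ be a lift of a positive iterate of $g$ which fixes $y$. Any two periodic points of $\gamma$ are fixed by a common power of $\gamma$. So they are the terms of index zero of two $g$-orbits which are $(N,v)$-periodic for the same $N$ and $v$. By Lemma \ref{lem:flare}, their images under $\pi$ are at distance at most $D$. Hence the set $P$ of periodic points of $\gamma$ is bounded. It meets each edge at most once, because edges are expanded. So $P$ is finite.

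Replace $\gamma$ by a power which fixes every point of $P$ and every periodic direction at these points. The index of an expanding graph map at a fixed point is one minus the number of fixed directions. A self-map of a finite set has a periodic point, so every point of $P$ has a fixed direction and thus has index at most $0$. The orbit of the projection of $y$ contains no vertex, so $\gamma$ is a local homeomorphism at $y$. Hence both directions at $y$ are fixed, and $y$ has index $-1$. Therefore $\ind(\gamma)<0$.

Write $\gamma=\tg^Nv$. Since $\Phi$ is balanced, $\ind(v^{-1}\tf^N)=\ind(\gamma)\neq0$. So $v^{-1}\tf^N$ has a fixed point, and there is an $(N,v)$-periodic $f$-orbit. It shadows the $(N,v)$-periodic $g$-orbit through $y$.

\medskip
\noindent\textbf{Second step} \emph{Every $g$-orbit $(y_n)$ is shadowed by a unique $f$-orbit $(x_n)$, and $d(x_n,\pi(y_n))\leq D$.}

The points $y$ of the first step are dense in $T'$. Given $j\geq1$, choose one of them close to $y_j$, and shift the indices of its $g$-orbit so that it is the term of index $j$. By continuity of $\tg$, we obtain a shadowed $g$-orbit $(y_n^j)$ with $d(y_n^j,y_n)\leq1/j$ for $|n|\leq j$. By Lemma \ref{lem:flare}, the shadowing $f$-orbit satisfies $d(x_n^j,\pi(y_n^j))\leq D$. Closed balls in $T$ are compact, so a subsequence converges termwise, as $j\to\infty$, to the required $f$-orbit. Uniqueness follows from Lemma \ref{lem:unique}.

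\medskip
\noindent\textbf{Third step} \emph{An arc of $g$-orbits cannot be shadowed.}

Every edge of $T'$ is contained in the image of an edge under $\tg$. Choose edges $E_0,E_1,\dots$ with $\tg(E_{n+1})\supset E_n$. For $s\in E_0$, let $(y_n(s))$ be the unique $g$-orbit with $y_0(s)=s$ and $y_n(s)\in E_n$ for all $n\geq0$. Each $y_n(s)$ is continuous in $s$. Let $(x_n(s))$ be the shadowing $f$-orbit.

Each $x_n(s)$ is continuous in $s$ too. Indeed, if $s_j\to s$, then every termwise limit of a subsequence of the $f$-orbits $(x_n(s_j))$ stays within $D$ of $(\pi(y_n(s)))$, and so equals $(x_n(s))$ by uniqueness.

For $n\geq0$ the points $y_n(s)$ all lie on the edge $E_n$. Hence
\begin{equation}\label{eq:forward}
\sup_{n\geq0}d(x_n(s),x_n(s'))<\infty\quad\text{for all }s,s'\in E_0.
\end{equation}
If some map $s\mapsto x_n(s)$ were not constant, it would take two distinct values on a single edge of $T$. Their forward iterates would diverge, against \eqref{eq:forward}. So the $f$-orbit $(x_n(s))$ does not depend on $s$, and
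\[
d\bigl(\pi(y_n(s)),\pi(y_n(s'))\bigr)\leq2D\quad\text{for all }n\in\bZ.
\]
However, $\tg$ expands $E_0$, so for $s\neq s'$ we have $d(y_n(s),y_n(s'))\to\infty$ as $n\to-\infty$. This is impossible, because $\pi$ is a quasi-isometry.
\end{proof}

\section{The classification}\label{sec:proofs}

\subsection{Strict contactomorphisms}

\begin{proof}[Proof of Theorems B and D]
Let $\Phi$ be fully irreducible. If it is induced by a strict contactomorphism of $Y_{r,k}$, then it is balanced, by Corollary \ref{cor:balanced}.

Suppose that $\Phi$ is balanced. By Theorem \ref{thm:atoroidal} it is not atoroidal. So by (F2) it is induced by a pseudo-Anosov homeomorphism of a surface with one boundary component. By Proposition \ref{prop:nonor} the surface is orientable and the homeomorphism preserves the orientation. Thus $\Phi$ is orientably geometric.

Finally, suppose that $\Phi$ is orientably geometric. The surface homeomorphism is isotopic to a diffeomorphism $h$ which is the identity near the boundary. Proposition \ref{prop:construction} gives a strict contactomorphism inducing $\Phi$. The identification of $\pi_1(Y_{r,k})$ with $F_r$ is immaterial, since every outer automorphism is induced by a diffeomorphism. The last assertion of Theorem B is Corollary \ref{cor:dim3}.
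\end{proof}

\subsection{Lcs structures of the first kind}

\begin{proof}[Proof of Theorem C]
Let $M'$ be a finite cover of $M$, possibly $M$ itself, with an lcs structure of the first kind. By Proposition \ref{prop:torus}, $M'$ is the mapping torus of a strict contactomorphism $\phi$ of a closed manifold $Y'$.

The group $\pi_1(M')$ has finite index in $F_r\rtimes_\Phi\bZ$, so it has cohomological dimension two. In such a group a finitely presented normal subgroup of infinite index is free, by a theorem of Bieri \cite{Bi}. Hence $F'=\pi_1(Y')$ is free. Its rank is at least two, since $\pi_1(M')$ is not virtually abelian. Moreover, $\pi_j(Y')=\pi_j(M)=0$ for $1<j<2k$. By Corollary \ref{cor:balanced}, the outer automorphism $\Phi'$ of $F'$ induced by $\phi$ is balanced.

To 2. If $\Phi$ were atoroidal, then $\Phi'$ would be atoroidal and fully irreducible by (F5). This contradicts Theorem \ref{thm:atoroidal}.

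To 1. Take $M'=M$. By the second item and (F2), $\Phi$ is induced by a pseudo-Anosov homeomorphism of a surface with one boundary component. Let $W$ be the mapping torus of this homeomorphism, so that $\pi_1(W)\cong\pi_1(M)$. By Stallings' fibration theorem \cite{St}, the epimorphism $\pi_1(W)\to\bZ$ with finitely generated kernel $F'$ is induced by a fibration of $W$. Its monodromy induces $\Phi'$, up to inversion. This monodromy is pseudo-Anosov, because a fibred $3$-manifold has pseudo-Anosov monodromy exactly when its interior is hyperbolic of finite volume \cite{Th}. Since $\Phi'$ is balanced, Proposition \ref{prop:nonor} shows that $W$ is orientable. This means that $\Phi$ is orientably geometric. The converse in dimension four follows from Theorem B and Proposition \ref{prop:torus}.

It remains to find almost complex structures. By handle slides, $\Phi$ is induced by an orientation preserving diffeomorphism of the $1$-handlebody bounded by $Y_{r,k}$. For $k=1$, every diffeomorphism of $Y_{r,1}$ extends to this handlebody \cite{LP}. So we may suppose that $M=\partial N$, where $N$ is the mapping torus of a diffeomorphism of the handlebody.

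The oriented manifold $N$ is homotopy equivalent to a $2$-complex. Therefore $w_2(N)$ has an integral lift, and $TN\cong E\oplus\bR^{2k+1}$ for a complex line bundle $E$. The bundles $TM$ and $E|_M\oplus\bC^k$ are stably isomorphic and both have Euler class zero, so they are isomorphic. Thus $M$ is almost complex, and it has an exact lcs structure by \cite{EM}.
\end{proof}

An oriented surface with one boundary component has even first Betti number. Hence:

\begin{corollary}
If $r$ is odd, no strict contactomorphism of any contact form on $Y_{r,k}$ induces a fully irreducible automorphism of $F_r$.
\end{corollary}

\begin{example}\label{ex:torelli}
By \cite{CP}, for every $r\geq3$ there is an atoroidal fully irreducible $\Phi\in\Out(F_r)$ which acts trivially on $H_1(F_r)$. For $k\geq1$, let $M$ be an almost complex mapping torus as in Theorem C. The monodromy acts trivially on $H_*(Y_{r,k})$, so all its Lefschetz numbers vanish, and $M$ has the homology of $Y_{r,k}\times S^1$. This product carries an lcs structure of the first kind, while no finite cover of $M$ does. In particular, the question of the introduction has a negative answer in every dimension $2k+2\geq4$, even up to finite covers.
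\end{example}

\end{document}
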